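\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{topsep=4pt,itemsep=2pt,label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\h}{\mathfrak h}
\newcommand{\bor}{\mathfrak b}
\newcommand{\cen}{\mathfrak c}
\newcommand{\lev}{\mathfrak l}
\newcommand{\rad}{\mathfrak r}
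\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\enspace}

\begin{document}
\begin{center}
{\LARGE\bfseries A spacing argument for commuting pairs\\[3pt] in Lie lattices\par}
\medskip Claude. Autonomous unpublished manuscript
\end{center}

\medskip\noindent\textbf{Abstract.}\enspace
Luo, Song and Zeng recently found an asymptotic formula for the number of commuting
pairs of bounded height in a lattice of a reductive Lie algebra over \(\Q\). We give
a short proof of their theorem, with a larger power saving in every simple factor of
rank at least two. Linearly independent commuting pairs are sorted by the distance to
their nearest neighbour. Those without a close neighbour are few because they are well
spaced. The others lie on the intersection of the commuting variety with its translate
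by a short lattice vector, and we bound the dimension of that intersection. The proof
uses no exponential sums, auxiliary primes or dimension growth estimates.

\medskip\noindent\textbf{Keywords}\quad Commuting variety \(\cdot\) Lattice points
\(\cdot\) Separated sets \(\cdot\) Adjoint orbits

\smallskip\noindent\textbf{Mathematics Subject Classification (2020)}\quad
11D45 \(\cdot\) 11P21 \(\cdot\) 17B08 \(\cdot\) 17B20

\section{Introduction}\label{sec:intro}
Fix a reductive Lie algebra \(\g\) over \(\Q\), a full lattice \(\Lambda\subset\g\) and
a compact convex neighbourhood \(B\) of the origin in \(\g_\R\). Our subject is the
growth of
\[
 N_{\Lambda,B}(H)=\#\{(x,y)\in(\Lambda\cap HB)^2:[x,y]=0\}.
\]
Most of these pairs lie on an explicit family of linear spaces. Each simple ideal of
\(\g\) is an absolutely simple algebra \(\s_i\) over its centroid, a number field
\(\K_i\) \cite[Ch.~X]{Jacobson}. With \(\z\) denoting the centre, we thus have
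\[
 \g=\z\oplus\bigoplus_{i=1}^s\Res_{\K_i/\Q}\s_i .
\]
Let \(\s_i\) have dimension \(n_i\) and absolute rank \(r_i\) over \(\K_i\), and put
\[
 e_i=[\K_i:\Q],\qquad d_i=e_in_i,\qquad z=\dim_\Q\z,\qquad E=\dim_\Q\g+z .
\]
A tuple \(\ell\) of slopes \(\ell_i=[a_i:b_i]\in\PP^1(\K_i)\) determines the space
\[
 V_\ell=\z^2\oplus\bigoplus_i\{(a_iu,b_iu):u\in\s_i\}\subset\g^2,
\]
which has dimension \(E\) and consists of commuting pairs. Let \(\mu_\ell\) be Lebesgue
measure on \(V_{\ell,\R}\), scaled to give \(\Lambda^2\cap V_\ell\) covolume one.

To state the remainder, let \(\mathcal L(H)=\log(2H)\) if \((e_i,n_i)=(1,3)\) for some
\(i\), and let \(\mathcal L(H)=1\) if not. For a simple algebra of dimension \(n\) and
rank \(r\ge2\) define
\begin{equation}\label{eq:eta}
 \eta(n,r)=\frac{\min\{n+r-1,\ 2n-r(2r+1)\}}{n+3r+3}.
\end{equation}
This is positive, since \(n\ge r(r+2)\) in every type.

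\begin{theorem}\label{th:main}
The series of positive terms
\[
 C_{\Lambda,B}=\sum_{\ell\in\prod_i\PP^1(\K_i)}\mu_\ell(B^2\cap V_{\ell,\R})
\]
converges, and for \(H\ge2\) we have
\begin{equation}\label{eq:main}
 N_{\Lambda,B}(H)=C_{\Lambda,B}H^E+O_{\Lambda,B}\Big(H^{E-1}\mathcal L(H)
 +\sum_{i:\,r_i\ge2}H^{E-e_i\eta(n_i,r_i)}\Big).
\end{equation}
\end{theorem}

Luo, Song and Zeng \cite[Theorem~1.1 and (3.1)]{LSZ} proved this statement with
\[
 \delta(n,r)=\min\Big\{\frac1{r+1},\,1-\frac{r(r+1)}n\Big\}
\]
in place of \(\eta(n,r)\). We check in Section~\ref{sec:saving} that
\(\eta(n,r)>1/(r+1)\). Theorem~\ref{th:main} therefore contains their theorem,
including its explicit remainder. For matrices it takes the following form.

\begin{corollary}\label{cor:matrix}
For \(m\ge3\), the number of ordered pairs of commuting \(m\times m\) matrices with
entries in \(\Z\cap[-H,H]\) is
\[
 \frac{2(m+3)\zeta(m^2-2)}{(m+1)\zeta(m^2-1)}\,(2H)^{m^2+1}
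 +O_m\big(H^{m^2+1-3(m-1)/(m^2+3m-1)}\big).
\]
\end{corollary}

Browning, Sawin and Wang \cite{BSW} bounded the matrix count by
\(O_m(H^{m^2+2-2/(m+1)})\) and expected \(m^2+1\) to be the true exponent. Chapman and
Mudgal \cite{CM} confirmed this for \(m=2\) and \(m=3\) by elementary means, with an
asymptotic formula for \(m=2\). The only earlier proof of the general case that we know
is the one in \cite{LSZ}, which refines the Fourier analysis modulo primes of
\cite{BSW}. It relies on the Fouvry--Katz stratification of exponential sums, the
Lang--Weil and Chebotarev theorems, and dimension growth over number fields. It also
needs three results on the fibres of the bracket: their dimension, their generic
irreducibility, and a bound for the hyperplanes that contain a component.

None of these is used here. Apart from basic algebraic geometry and Lie theory, we use
three classical facts, each stated where it is needed. They are the uniform bound for
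the number of components of a semialgebraic set, the irreducibility of the commuting
variety, and the dimension of the intersection of a nilpotent orbit with a Borel
subalgebra.

\head{Plan of the proof}
The main term is a lattice point count on the spaces \(V_\ell\). The difficulty is to
show that few commuting pairs in a simple factor are linearly independent. Suppose that
the factor has centroid \(\Q\). The independent commuting pairs form a variety \(X\) of
dimension \(n+r\), and we need to bound its integer points by a power of \(H\) below
\(H^n\).

Consider those points whose nearest neighbour is at distance about \(T\). They are
\(T\)-separated, so there are \(O((H/T)^{n+r})\) of them. This suffices for large \(T\).
Each of them also lies on \(X\cap(X-w)\) for an integer vector \(w\ne0\) of length
\(O(T)\). This intersection has dimension at most \(n-1\), and at most \(n-2\) if the two
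entries of \(w\) are independent. Applying the same bound for separated sets to it, and
summing over \(w\), deals with small \(T\).

Playing long gaps against the scarcity of short difference vectors is the idea behind
Jarn\'ik's bound for lattice points on a convex curve \cite{Jarnik}. From \cite{LSZ} we
take the sum over slopes, the reduction to one simple factor and the evaluation of the
matrix coefficient. Sections~\ref{sec:coeff} and~\ref{sec:slopes} give complete proofs of
these steps. Section~\ref{sec:spacing} contains the spacing argument, and
Section~\ref{sec:geom} bounds the dimension of \(X\cap(X-w)\).

\section{The matrix coefficient}\label{sec:coeff}
This calculation follows \cite[\S2.2]{LSZ}. It plays no part in the proof of
Theorem~\ref{th:main}.

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Take \(\Lambda=M_m(\Z)\) and \(B=[-1,1]^{m\times m}\). Write a slope as \([a:b]\) with
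coprime integers \(a,b\), and put \(j=\max(|a|,|b|)\) and \(t=\min(|a|,|b|)/j\). By
symmetry assume \(j=|a|\), and parametrize \(V_\ell\) by
\((x,c)\mapsto(x,(b/a)x+cI_m)\). The integer points have
\(x\in\Z I_m+jM_m(\Z)\), with \(c\) in a coset of \(\Z\) determined by \(x\). Their
covolume is therefore \(j^{m^2-1}\).

For \(x\in B\), the second entry lies in \(B\) when \(c\) lies in an interval of length
\(2-t(\max_ix_{ii}-\min_ix_{ii})\). The mean of this length over \(B\) is
\(2-2t(m-1)/(m+1)\). Each \(j\) arises from \(4\varphi(j)\) slopes, over which \(t\) has
mean \(1/2\). Hence
\[
 C_{\Lambda,B}=2^{m^2}\,\frac{m+3}{m+1}\sum_{j\ge1}\frac{4\varphi(j)}{j^{m^2-1}}
 =2^{m^2+1}\,\frac{2(m+3)\zeta(m^2-2)}{(m+1)\zeta(m^2-1)}.
\]
Finally \(\eta(m^2-1,m-1)=3(m-1)/(m^2+3m-1)\).
\end{proof}

\section{Summing over the slopes}\label{sec:slopes}
For a number field \(\K\), give \(\K^N\otimes_\Q\R\) the Euclidean norm
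\(\norm v^2=\sum_{\sigma,j}|\sigma v_j|^2\), where \(\sigma\) runs over the embeddings of
\(\K\) in \(\C\). Nonzero vectors of \(\OO_\K^N\) have norm at least one. In this section
we reduce Theorem~\ref{th:main} to the following estimate.

\begin{proposition}\label{pr:independent}
Let \(\s\) be absolutely simple of dimension \(n\) and absolute rank \(r\ge2\) over a
number field \(\K\) of degree \(e\). Identify \(\s\) with \(\K^n\) by a basis. For
\(H\ge1\), the number of commuting, \(\K\)-linearly independent pairs in \(\OO_\K^{2n}\)
of norm at most \(H\) is \(O(H^{e(n-\eta(n,r))})\).
\end{proposition}

There are no such pairs when \(r=1\), because a nonzero element of
\(\mathfrak{sl}_2(\C)\) spans its own centralizer.

\subsection{The lattice of a slope}
Regard \(\ell\in\PP^1(\K)\) as a line in \(\K^2\). Then \(M_\ell=\ell\cap\OO_\K^2\) is a
lattice of rank \(e=[\K:\Q]\). Let \(R(\ell)\ge1\) be the norm of a shortest nonzero
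vector in it. Multiplying this vector by a fixed \(\Z\)-basis of \(\OO_\K\) shows that
all successive minima of \(M_\ell\) are \(\asymp R(\ell)\). In particular its covolume is
\(\asymp R(\ell)^e\).

A shortest vector determines \(\ell\), so \(O(R^{2e})\) slopes have \(R(\ell)\le R\).
For \(n\ge3\) and \(H\ge2\), dyadic summation now gives
\begin{equation}\label{eq:sums}
 \sum_\ell R(\ell)^{-en}<\infty,\qquad
 \sum_\ell\frac{\min(R(\ell),H)}{R(\ell)^{en}}\ll
 \begin{cases}\log(2H),&(e,n)=(1,3),\\ 1,&\text{otherwise.}\end{cases}
\end{equation}

Choose a basis of \(\z\) and a \(\K_i\)-basis of each \(\s_i\), and make the summands of
\(\g_\R\) orthogonal. Put \(\Gamma=\Z^z\oplus\bigoplus_i\OO_{\K_i}^{n_i}\), and fix an
integer \(q\ge1\) with \(q\Gamma\subset\Lambda\subset q^{-1}\Gamma\). For a tuple \(\ell\)
write
\[
 R_i=R(\ell_i),\qquad R_*=\max(1,R_1,\dots,R_s),\qquad
 P_\ell=B^2\cap V_{\ell,\R},\qquad \lambda_\ell=\mu_\ell(P_\ell).
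\]
The lattice \(\Lambda_\ell=\Lambda^2\cap V_\ell\) satisfies
\begin{equation}\label{eq:sandwich}
 q\Gamma_\ell\subset\Lambda_\ell\subset q^{-1}\Gamma_\ell,\qquad
 \Gamma_\ell=\Gamma^2\cap V_\ell=\Z^{2z}\oplus\bigoplus_iM_{\ell_i}^{n_i},
\end{equation}
and the last sum is orthogonal. So \(\Lambda_\ell\) has covolume
\(\asymp\prod_iR_i^{d_i}\), and it has a fundamental domain \(\mathcal F_\ell\) within
distance \(O(R_*)\) of the origin. The body \(P_\ell\) lies between two balls of
\(V_{\ell,\R}\) about the origin, with radii independent of \(\ell\). Consequently
\begin{equation}\label{eq:lambda}
 \lambda_\ell\asymp\prod_iR_i^{-d_i},
\end{equation}
and \eqref{eq:sums} shows that \(C_{\Lambda,B}=\sum_\ell\lambda_\ell\) converges.

\subsection{Reduction to one simple factor}
\begin{proof}[Proof of Theorem~\ref{th:main}, given Proposition~\ref{pr:independent}]
We start with the pairs in \((\Lambda\cap HB)^2\) whose component in each \(\s_i^2\) is
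\(\K_i\)-linearly dependent. A nonzero component has a unique slope, and we assign the
slope \([1:0]\) to a zero component. Let \(N_\ell\) be the number of pairs with slope
tuple \(\ell\). We claim that
\begin{equation}\label{eq:oneslope}
 N_\ell=\lambda_\ell H^E+O\big(\lambda_\ell H^{E-1}\min(R_*,H)\big).
\end{equation}

Let \(c_0\ge1\) be a large constant. If \(R_i>c_0H\) for some \(i\), then
\(\ell_i\ne[1:0]\), and by \eqref{eq:sandwich} a nonzero \(i\)th component is too long to
occur. So \(N_\ell=0\) and \eqref{eq:oneslope} holds.

Suppose that \(R_*\le c_0H\). We have \(\pm\mathcal F_\ell\subset\rho P_\ell\) for some
\(\rho\ll R_*\). By convexity, the translates of \(\mathcal F_\ell\) by the points of
\(\Lambda_\ell\cap HP_\ell\) lie in \((H+\rho)P_\ell\), and they cover
\((H-\rho)P_\ell\) if \(\rho<H\). Comparing volumes gives
\[
 \#(\Lambda_\ell\cap HP_\ell)=\lambda_\ell H^E\big(1+O(R_*/H)\big).
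\]
This count differs from \(N_\ell\) only through points with a zero component. By
\eqref{eq:sandwich} and \eqref{eq:lambda}, the number with zero \(i\)th component is
\[
 \ll H^{2z}\prod_{j\ne i}(H/R_j)^{d_j}\ll\lambda_\ell H^E(R_i/H)^{d_i}
 \ll\lambda_\ell H^{E-1}R_* .
\]
This proves \eqref{eq:oneslope}. Since \(\min(R_*,H)\le1+\sum_i\min(R_i,H)\), we may sum
it by means of \eqref{eq:sums} and \eqref{eq:lambda} to obtain
\begin{equation}\label{eq:dependent}
 \sum_\ell N_\ell=C_{\Lambda,B}H^E+O\big(H^{E-1}\mathcal L(H)\big).
\end{equation}

Every other commuting pair is independent in some \(\s_i\) with \(r_i\ge2\). After
multiplication by \(q\), all its components are integral commuting pairs of norm
\(O(H)\). Proposition~\ref{pr:independent} allows \(O(H^{d_i-e_i\eta(n_i,r_i)})\) values
for the \(i\)th component. Together with \eqref{eq:dependent} for the algebra
\(\Res_{\K_j/\Q}\s_j\), it allows \(O(H^{d_j})\) values for the \(j\)th component when
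\(j\ne i\). The centre contributes \(O(H^{2z})\). The product of these bounds is
\(O(H^{E-e_i\eta(n_i,r_i)})\), and \eqref{eq:main} follows.
\end{proof}

\section{Spacing estimates for independent pairs}\label{sec:spacing}
Let \(\s\) be as in Proposition~\ref{pr:independent}, and let \(X\subset\s^2\) be the
\(\K\)-variety of linearly independent commuting pairs. For \(w\in\s^2\) put
\[
 X_w=X\cap(X-w).
\]
We call \(w\) \emph{dependent} or \emph{independent} when its two entries are. Dimensions
may be computed after extending scalars along any embedding of \(\K\) in \(\C\).

\subsection{The difference map}
The following bounds are proved in Section~\ref{sec:geom}.

\begin{proposition}\label{pr:geometry}
Let \(\s\) be a complex simple Lie algebra of dimension \(n\) and rank \(r\ge2\), and let
\(0\ne w\in\s^2\).
\begin{enumerate}
\item If \(w\) is dependent, then \(\dim X_w\le n-1\).
\item If \(w\) is independent, then \(\dim X_w\le n-2\).
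\end{enumerate}
\end{proposition}

We also need to know how often each dimension occurs. The dependent \(w\) form a variety
of dimension \(n+1\). For \(0\le k\le n-2\), let \(W_k\) be the set of independent \(w\)
with \(\dim X_w=k\). The varieties \(X_w\) are the fibres of
\[
 \pi:X\times X\longrightarrow\s^2,\qquad (v,v')\longmapsto v'-v .
\]
Hence \(W_k\) is constructible and defined over \(\K\). If it is nonempty, then
\(\pi^{-1}(W_k)\) has dimension \(\dim W_k+k\).

Richardson \cite{Richardson} proved that the variety of all commuting pairs is
geometrically irreducible of dimension \(n+r\). It contains \(X\) as a dense open subset.
It also contains \(\s\times0\) and \(0\times\s\), so \(\pi\) is dominant. The general
fibre of \(\pi\) therefore has dimension \(2r\). As \(2r<n-2\), the set
\(\pi^{-1}(W_{n-2})\) is not dense in \(X\times X\). We conclude that
\begin{equation}\label{eq:W}
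 \dim W_k\le2n+2r-k\quad(k\le n-3),\qquad \dim W_{n-2}\le n+2r+1 .
\end{equation}

\subsection{Separated points on a variety}
A set is \emph{\(T\)-separated} if its distinct points are at distance at least \(T\).
We say that a semialgebraic or constructible set has complexity at most \(D\) if it can
be described using at most \(D\) polynomials of degree at most \(D\).

We use two standard properties of a semialgebraic set \(Z\subset\R^N\) of complexity at
most \(D\) and dimension at most \(k\) \cite[Chs.~2 and~9]{BCR}. It has \(O_{N,D}(1)\)
connected components. Moreover, in a family of parallel hyperplanes, all but finitely
many meet \(Z\) in dimension at most \(k-1\), which for \(k=0\) means that they miss
\(Z\). The next lemma is well known \cite{Wongkew,YC}, and we include the short proof.

\begin{lemma}\label{le:separated}
Let \(Z\) be as above and let \(0<T\le H\). A \(T\)-separated set \(S\subset Z\) of points
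of norm at most \(H\) has \(O_{N,D,k}((H/T)^k)\) elements.
\end{lemma}

\begin{proof}
We use induction on \(k\). Take a grid of cubes of diameter \(T/4\), translated so that
each of its hyperplanes meets \(Z\) in dimension at most \(k-1\). A component of \(Z\)
that lies in one open cube contains at most one point of \(S\). Such components account
for \(O(1)\) points, and there are no others if \(k=0\).

For each remaining \(v\in S\), the component through \(v\) meets the boundary of a cube
containing \(v\). Move \(v\) to a point of \(Z\) on that boundary. The moved points are
distinct, \(T/2\)-separated and of norm at most \(2H\). They lie on \(O(H/T)\) hyperplanes
of the grid, and by induction each hyperplane carries \(O((H/T)^{k-1})\) of them.
\end{proof}

Now let \(Z\subset\A_\K^N\) be constructible of dimension at most \(k\). Then \(Z(\K)\)
lies in \(\prod_{\nu\mid\infty}Z(\K_\nu)\). This is a semialgebraic subset of
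\(\K^N\otimes_\Q\R\) of dimension at most \(ek\), whose complexity is bounded in terms of
\(e\) and that of \(Z\). For a \(T\)-separated set \(S\subset Z(\K)\) of points of norm at
most \(H\), the lemma gives
\begin{equation}\label{eq:separated}
 \#S\ll(H/T)^{ek}\qquad(0<T\le H).
\end{equation}
The constant depends only on \(\K\), \(N\) and the complexity of \(Z\). The case \(T=1\)
applies to any set of integral points.

\subsection{Nearest neighbours}
\begin{proof}[Proof of Proposition~\ref{pr:independent}, given
Proposition~\ref{pr:geometry}]
Let \(S\) be the set of points of \(X\) in \(\OO_\K^{2n}\) of norm at most \(H\). We may
assume that \(\#S\ge2\). For \(v\in S\), let \(\rho(v)\ge1\) be the distance from \(v\) to
\(S\setminus\{v\}\). Put
\begin{equation}\label{eq:tau}
 T_0=H^\tau,\qquad \tau=\frac{r+2}{n+3r+3}\le\frac13 .
\end{equation}
The points with \(\rho(v)\ge T_0\) form a \(T_0\)-separated subset of \(X(\K)\). By
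\eqref{eq:separated} there are \(O((H/T_0)^{e(n+r)})\) of them.

The other points lie in the sets
\[
 S_T=\{v\in S:T\le\rho(v)<2T\},\qquad T=1,2,4,\dots,\quad T<T_0 .
\]
Fix \(T\) and put \(U=H/T\), so that \(T^2\le U\). The set \(S_T\) is \(T\)-separated, and
each of its points lies on \(X_w\) for some \(w\in\OO_\K^{2n}\) with \(0<\norm w<2T\). The
complexity of \(X_w\) is bounded independently of \(w\). So \eqref{eq:separated} gives,
uniformly in \(w\),
\[
 \#(S_T\cap X_w)\ll U^{e\dim X_w}.
\]
The same estimate counts the vectors \(w\). There are \(O(T^{e(n+1)})\) dependent ones,
and \(O(T^{e\dim W_k})\) in \(W_k\). By Proposition~\ref{pr:geometry} and \eqref{eq:W},
\[
 \#S_T\ll\big(T^{n+1}U^{n-1}\big)^e+\big(T^{n+2r+1}U^{n-2}\big)^e
 +\sum_{k=0}^{n-3}\big(T^{2n+2r-k}U^k\big)^e .
\]
Since \(T\le U\), the largest summand is the one with \(k=n-3\). It is at most the second
term, because \(T^2\le U\). Thus
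\[
 \#S_T\ll\big(H^{n-1}T^2\big)^e+\big(H^{n-2}T^{2r+3}\big)^e .
\]
Summing over \(T\) and adding the points with \(\rho(v)\ge T_0\), we obtain
\[
 \#S\ll H^{e(n+r)(1-\tau)}+H^{e(n-1+2\tau)}+H^{e(n-2+(2r+3)\tau)} .
\]
Our choice of \(\tau\) makes the first and last exponents equal. It remains to observe
that
\begin{equation}\label{eq:etatau}
 \min\{1-2\tau,\ 2-(2r+3)\tau\}=\eta(n,r),
\end{equation}
which is immediate from \eqref{eq:eta} and \eqref{eq:tau}.
\end{proof}

\section{Translates of the commuting variety}\label{sec:geom}
From now on \(\s\) is a complex simple Lie algebra of dimension \(n\) and rank \(r\ge2\),
with adjoint group \(G\). Orthogonality refers to the Killing form \(\kappa\), and
\(\s^x\) is the centralizer of \(x\). Fix a Cartan subalgebra \(\h\) in a Borel subalgebra
\(\bor\). Let \(e_\alpha\) be root vectors and let \(\theta\) be the highest root. Since
\(r\ge2\), no simple root is proportional to \(\theta\).

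\subsection{Intersections of an orbit with a centralizer}
Let \(x=x_s+x_n\) be the Jordan decomposition of \(x\in\s\). We attach to \(x\) the Levi
subalgebra \(\lev=\s^{x_s}\), which contains \(\s^x\), its centre \(\cen\), and the number
\(t=\dim\cen\). We also put \(\rad=\s^x\cap(\s^x)^\perp\). The count of opposite weights
in the next proof is adapted from \cite[proof of Lemma~5.1]{LSZ}.

\begin{lemma}\label{le:orbit}
Let \(x\ne0\), and let \(\Omega\) be a nonzero \(G\)-orbit in \(\s\).
\begin{enumerate}
\item We have \(\dim(\Omega\cap\s^x)\le\dim\Omega-t-1\).
\item If \(\Omega\) is the orbit of \(e_\theta\), then
\(\dim(\Omega\cap\rad)\le\dim\Omega-t-2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose \(\s=\lev\oplus\bigoplus_{\chi\ne0}\s_\chi\) into weight spaces for \(\cen\),
and let \(u\in\Omega\cap\lev\). Then \(\ad u\) preserves every summand. It has the same
rank on \(\s_\chi\) and \(\s_{-\chi}\), since \(\kappa\) puts these spaces in duality.

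The weights \(\chi\ne0\) with \([u,\s_\chi]\ne0\) span \(\cen^*\). Otherwise they all
vanish at some \(0\ne h\in\cen\), and \(u\) centralizes
\([h,\s]=\bigoplus_{\chi(h)\ne0}\s_\chi\). The subalgebra generated by \([h,\s]\) is
normalized by both summands of \(\s=\s^h\oplus[h,\s]\). By simplicity it is all of
\(\s\), which forces \(u=0\), a contradiction. Taking \(t\) independent such weights and
their negatives, we find that
\begin{equation}\label{eq:2t}
 \dim[\lev,u]\le\dim[\s,u]-2t=\dim\Omega-2t .
\end{equation}

The tangent space of \(\Omega\cap\lev\) at \(u\) lies in \([\s,u]\cap\lev=[\lev,u]\). So
\(\Omega\cap\s^x\) has codimension at least \(2t\) in \(\Omega\). The codimension is also
at least one, because \(\Omega\) is irreducible and spans \(\s\). This proves (i), as
\(\max(1,2t)\ge t+1\).

For (ii) we use the theorem of Steinberg and Spaltenstein that a nilpotent orbit of a
complex reductive Lie algebra meets a Borel subalgebra in half the dimension of the orbit
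\cite[Theorem~3.3.7]{CG}. The set \(\Omega\cap\lev\) is a finite union of nilpotent orbits
of \(\lev\), each of dimension at most \(\dim\Omega-2t\) by \eqref{eq:2t}. The space
\(\rad\) is an ideal of \(\s^x\) on which \(\kappa\) vanishes. It is solvable by Cartan's
criterion, so it lies in a Borel subalgebra of \(\lev\). Therefore
\[
 \dim(\Omega\cap\rad)\le\tfrac12\dim\Omega-t .
\]
Finally, \([\s,e_\theta]\) contains nonzero vectors of the three weights \(\theta\), \(0\)
and \(\theta-\alpha\), for some simple root \(\alpha\). Orbits have even dimension, so
\(\dim\Omega\ge4\), and (ii) follows.
\end{proof}

\subsection{Pairs with one entry in a given centralizer}
For \(b\in\s\) put
\[
 D_b=\{(x,y)\in\s^2:\ x\ne0,\ [x,y]=[x,b]=0\}.
\]
We bound its dimension by letting \(b\) vary in its orbit and sorting \(x\) by Jordan
type, a device applied to the fibres of the bracket in \cite{BSW,LSZ}.

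\begin{lemma}\label{le:D}
If \(b\ne0\), then \(\dim D_b\le n-1\). If \(b=e_\theta\), the subset of \(D_b\) on which
\(y\perp b\) has dimension at most \(n-2\).
\end{lemma}

\begin{proof}
Let \(\Omega\) be the orbit of \(b\), and consider
\[
 \Sigma=\{(x,y,u):\ x\ne0,\ y\in\s^x,\ u\in\Omega\cap\s^x\},\qquad
 \Sigma'=\{(x,y,u)\in\Sigma:\ y\perp u\}.
\]
The two sets in the lemma are the fibres of \(\Sigma\) and \(\Sigma'\) over
\(b\in\Omega\). As \(G\) acts transitively on \(\Omega\), their dimensions are
\(\dim\Sigma-\dim\Omega\) and \(\dim\Sigma'-\dim\Omega\).

There are finitely many pairs \((\lev,x_n)\) up to conjugacy. Fix one arising from some
\(x\ne0\), and let \(J\) be its Jordan class. It consists of the elements
\(\Ad(g)(h+x_n)\) with \(g\in G\), \(h\in\cen\) and \(\s^h=\lev\). Their centralizers all
have the dimension \(c=\dim\lev^{x_n}\). Thus \(J\) is swept out by a \(t\)-parameter
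family of orbits of dimension \(n-c\), and
\begin{equation}\label{eq:J}
 \dim J\le n-c+t .
\end{equation}

By Lemma~\ref{le:orbit}(i), the fibre of \(\Sigma\) over \(x\in J\) has dimension at most
\(c+\dim\Omega-t-1\). The fibre of \(\Sigma'\) has dimension at most
\(c+\dim\Omega-t-2\). Indeed, if \(u\notin\rad\) then \(y\) is confined to a hyperplane of
\(\s^x\), while for \(u\in\rad\) we have Lemma~\ref{le:orbit}(ii). Adding \eqref{eq:J}
gives \(\dim\Sigma\le\dim\Omega+n-1\) and \(\dim\Sigma'\le\dim\Omega+n-2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:geometry}\textup{(i)}]
The group \(\GL_2\) acts linearly on \(\s^2=\s\otimes\C^2\) and preserves \(X\). We may
therefore assume that \(w=(0,b)\) with \(b\ne0\). If \((x,y)\) and \((x,y+b)\) both lie in
\(X\), then \(x\ne0\) and \([x,y]=[x,b]=0\). Hence \(X_w\subset D_b\), and
Lemma~\ref{le:D} applies.
\end{proof}

\subsection{Degeneration to a Borel-stable plane}
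For independent \(w\) we reduce to \(b=e_\theta\) by the Borel fixed point theorem on a
Grassmannian. This is a familiar way to treat extremal problems about subspaces of a Lie
algebra; see for instance \cite{DKK}.

\begin{proof}[Proof of Proposition~\ref{pr:geometry}\textup{(ii)}]
Write \(w=(a,b)\), and consider the closed cone of triples \((x,y,\lambda)\in\s^2\times\C\)
with
\[
 [x,y]=0,\qquad [x,b]+[a,y]+\lambda[a,b]=0 .
\]
It contains \(X_w\times\{1\}\), so its dimension is at least \(\dim X_w+1\). Its section by
\(\lambda=0\) is the cone
\[
 Y_w=\{(x,y):\ [x,y]=0,\ [x,b]+[a,y]=0\}.
\]
A hyperplane through the vertex lowers the dimension of a cone by at most one. Thus
\(\dim X_w\le\dim Y_w\), and it is enough to prove that \(\dim Y_w\le n-2\).

The projectivizations of the \(Y_w\) form a closed family of projective varieties, so
\(\dim Y_w\) is upper semicontinuous in \(w\). Moreover \(Y_{\gamma w}=\gamma Y_w\) for
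\(\gamma\in G\times\GL_2\), since an element of \(\GL_2\) multiplies \([x,y]\) and its
polarization \([x,b]+[a,y]\) by its determinant. The planes \(\C a+\C b\) with
\(\dim Y_w\ge n-1\) therefore form a closed \(G\)-stable subset of the Grassmannian. If
this subset is nonempty, it contains a \(\bor\)-stable plane by the Borel fixed point
theorem. So we may assume that \(\C a+\C b\) is \(\bor\)-stable.

Such a plane contains \(\C e_\theta\), the only \(\bor\)-stable line in \(\s\). After a
change of basis, \(b=e_\theta\) and \(a\) is a weight vector for \(\h\). As \(a\) is not a
highest weight vector, \([e_\alpha,a]\ne0\) for some simple root \(\alpha\). This vector
lies in the plane and its weight differs from that of \(a\). So it is a multiple of
\(b\), and \(a\) has weight \(\theta-\alpha\). Choose \(h\in\h\) with \(\theta(h)=0\) and
\(\alpha(h)=-1\), so that \([h,a]=a\). Both \(e_\alpha\) and \(h\) commute with \(b\),
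whence
\begin{equation}\label{eq:ab}
 a,b\in[\s^b,a].
\end{equation}

Let \((x,y)\in Y_w\). For \(u\in\s^b\), invariance of the Killing form gives
\[
 \kappa([u,a],y)=\kappa(u,[a,y])=\kappa(u,[b,x])=\kappa([u,b],x)=0 .
\]
By \eqref{eq:ab}, \(y\) is orthogonal to \(a\) and \(b\). For this \(y\), the possible
\(x\) form a coset of \(\s^y\cap\s^b\). Comparing fibres over \(y\), we obtain
\[
 \dim Y_w\le\dim\{(x,y):\ y\perp a,\ y\perp b,\ x\in\s^y\cap\s^b\}.
\]
The part of this set with \(x=0\) is a linear space of dimension \(n-2\). The part with
\(x\ne0\) has dimension at most \(n-2\) by Lemma~\ref{le:D}.
\end{proof}

This completes the proof of Proposition~\ref{pr:independent}, and with it that of
Theorem~\ref{th:main}.

\section{The size of the saving}\label{sec:saving}
It remains to compare \(\eta\) with the saving \(\delta\) of \cite{LSZ}. Since
\(n\ge r(r+2)\) and \(r\ge2\), the exponent in \eqref{eq:tau} satisfies
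\(\tau\le(r+2)/(r^2+5r+3)<1/4\). Hence \(1-2\tau>1/2\), and
\[
 2-(2r+3)\tau\ge\frac{3r}{r^2+5r+3}>\frac1{r+1},
\]
where the last inequality amounts to \(2r^2>2r+3\). By \eqref{eq:etatau},
\[
 \eta(n,r)>\frac1{r+1}\ge\delta(n,r).
\]
For example, the saving rises from \(1/4\) to \(6/17\) in type \(A_2\), and from \(1/9\) to
\(51/55\) in type \(E_8\). In types \(B_r\), \(C_r\) and \(D_r\) it tends to one as
\(r\to\infty\), whereas \(\delta\) tends to zero. We do not claim that \(\eta\) is optimal.

\end{document}
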